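# A note on the error term in the mean square of automorphic $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $L$ be the $L$-function of a primitive cusp form, holomorphic or Maass, of any level and character. We prove that the error term in the mean square of $L(\frac12+it)$ over $[0,T]$ is $O(T^{2/3}(\log T)^{1/2})$, with a smaller power of the logarithm for dihedral forms. This improves Good's bound $O((T\log T)^{2/3})$ for holomorphic forms and Jutila's bound $O(T^{2/3+\varepsilon})$ for Maass forms. The gain arises because the two factors in each term of Motohashi's spectral decomposition are large on different parts of the spectrum. The exponent $\frac23$ of $T$ is not improved.

**1.** Let $A$ be a primitive cusp form, holomorphic or Maass, of level $q$ and character $\chi$. Let $\lambda(n)$ be its normalized Hecke eigenvalues and $L(s)=\sum\lambda(n)n^{-s}$. Implied constants may depend on $A$ and $\varepsilon$. Put
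$$R(s)=\sum_{n\ge1}\frac{|\lambda(n)|^2}{n^s}=\frac{c_{-1}}{s-1}+c_0+\cdots,\qquad M(t)=c_{-1}\log\frac{qt^2}{4\pi^2}+2c_0 .$$
We shall estimate
$$E(T)=\int_0^T\Big(|L(\tfrac12+it)|^2-M(t)\Big)dt .$$

By Kim and Sarnak [12], $|\lambda(n)|\le d(n)n^{7/64}$. By Gelbart and Jacquet [8], $A\times\bar A$ is isobaric automorphic. Let $m_A$ be the order of the pole of its Rankin–Selberg square at $s=1$. Then $m_A=2$ unless $A$ is dihedral, in which case $m_A$ is $3$ or $4$. With $a_p=|\lambda(p)|^2$ we have
$$\sum_{p\le x}\frac{a_p}p=\log\log x+O(1),\qquad \sum_{p\le x}\frac{a_p^2}p=m_A\log\log x+O(1).\tag{1.1}$$
These follow in the usual way from the logarithms and logarithmic derivatives of the two Rankin–Selberg $L$-functions at $1+1/\log x$. Higher prime powers contribute $O(1)$, since $8\cdot\frac7{64}<1$. We set
$$\theta=\tfrac12-\tfrac18m_A\le\tfrac14 .$$

Let $\mathrm G=\mathrm{SL}(2,\mathbb R)$, $\Gamma=\Gamma_0(q)$, $e(x)=e^{2\pi ix}$, and
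$$\mathrm n[x]=\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad \mathrm a[y]=\begin{pmatrix}\sqrt y&\\&1/\sqrt y\end{pmatrix}.$$
Quotients of $\mathrm G$ by lattices carry probability measures. The letter $V$ runs over the non-trivial irreducible constituents of $L^2(\Gamma\backslash\mathrm G)$, cuspidal and Eisenstein. We write $dV$ for the spectral measure and $\Phi_V$ for the component in $V$ of a function $\Phi$. We choose the decomposition so that the Hecke operators $\mathcal T_n$, $(n,q)=1$, act on $V$ by real scalars $\lambda_V(n)$.

The Casimir operator acts on $V$ by $\nu_V^2-\frac14$, and we define $\nu_A$ likewise. If $V$ is spherical, then $\nu_V\in i\mathbb R\cup[0,\frac7{64}]$. Otherwise $V$ is in the discrete series and $\nu_V\in\{\frac12,\frac32,\dots\}$. A star on an integral restricts it to spherical $V$.

For a smooth vector $\varphi\in V$ and $f\ge1$, the $f$-th Fourier coefficient of $\varphi(\mathrm n[x]\mathrm a[y])$ is $\varrho_V(f)f^{-1/2}W_\varphi(fy)$. Here $W_\varphi$ is the Kirillov function, normalized as in [4], so that
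$$\int_0^\infty|W_\varphi(y)|^2\frac{dy}y\ll\|\varphi\|^2 .\tag{1.2}$$
Up to constant factors, the $\varrho_V(f)$ are the normalized coefficients in Kuznetsov's formula. They satisfy
$$\lambda_V(n)\varrho_V(f)=\sum_{d\mid(n,f)}\varrho_V(nf/d^2),\qquad(n,q)=1.\tag{1.3}$$
The large sieve of Deshouillers and Iwaniec [6, Theorem 2] gives, for $K,N\ge1$,
$$\int_{|\nu_V|\le K}\Big|\sum_{n\le N}z_n\varrho_V(n)\Big|^2dV\ll(K^2+N)N^\varepsilon\sum|z_n|^2.\tag{1.4}$$

**2.** We need the spectral decomposition of shifted convolution sums with an explicit kernel. The use of the Kirillov model for this purpose is due to Motohashi [14], [15] and to Blomer and Harcos [2]. The kernel for Maass forms was found by Blomer, Jana and Nelson [3]. The following short derivation imposes no local condition on $A$.

For $W\in C_c^\infty(\mathbb R_+)$, the Kirillov model provides a smooth vector $\varphi_W$ in the representation generated by $A$ such that
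$$\varphi_W(\mathrm n[x]\mathrm a[y])=\sum_{n\ge1}\frac{\lambda(n)}{\sqrt n}W(ny)e(nx).$$
This vector and its derivatives are bounded and decay rapidly at the cusps, continuously in $W$. Hence the map $W_1\otimes\overline{W_2}\mapsto\varphi_{W_1}\overline{\varphi_{W_2}}$ extends to a continuous map $h\mapsto\Phi_h$ from $C_c^\infty(\mathbb R_+^2)$ to smooth rapidly decaying functions on $\Gamma\backslash\mathrm G$.

Right translation by $\mathrm n[x]$ multiplies $h(y_1,y_2)$ by $e((y_1-y_2)x)$, and $\mathrm a[y]$ dilates both variables by $y$. Write $\kappa_A=\nu_A^2-\frac14$. The standard generators $\mathbf e,\mathbf h,\mathbf f$ of the Lie algebra act on $W$ by
$$2\pi iy,\qquad y\partial,\qquad(2\pi iy)^{-1}(\kappa_A-y^2\partial^2).$$
Thus the Casimir element $\mathbf h^2-\mathbf h+\mathbf e\mathbf f$ acts on $h$ by
$$y_1y_2(\partial_1+\partial_2)^2-\kappa_A\frac{(y_1-y_2)^2}{y_1y_2}.$$
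On $y_1>y_2$, use the coordinates $y_1=y\cosh^2(r/2)$, $y_2=y\sinh^2(r/2)$. The last operator becomes $(\sinh r)^{1/2}(\mathcal D-\frac14)(\sinh r)^{-1/2}$, where
$$\mathcal D=\partial_r^2-\omega(r),\qquad \omega(r)=\frac{4\nu_A^2-\frac14}{\sinh^2r}.$$

Let $W_{h,V}$ be the Kirillov function of $(\Phi_h)_V$. The distribution $h\mapsto W_{h,V}(1)$ is annihilated by $y_1-y_2-1$, because of its equivariance under $\mathrm n[x]$. It therefore depends only on the restriction of $h$ to the line $y=1$. It is also an eigendistribution of the Casimir operator, and so is given by a smooth function of $r$. Applying $\mathrm a[y]$, we obtain
$$W_{h,V}(y)=\int_0^\infty h\big(y\cosh^2\tfrac r2,\;y\sinh^2\tfrac r2\big)\frac{Y_V(r)}{\sqrt{\sinh r}}\,dr,\qquad \mathcal DY_V=\nu_V^2Y_V.\tag{2.1}$$

Now take $h=h_0(y)\sqrt{\sinh r}\,k(r)$, where $h_0,k\in C_c^\infty(\mathbb R_+)$ and $h_0(1)=1$. Then
$$W_{h,V}(y)=h_0(y)[k,Y_V],\qquad [k,Y_V]=\int_0^\infty k(r)Y_V(r)\,dr.\tag{2.2}$$
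The spectral expansion of the smooth, rapidly decaying function $\Phi_h$ converges locally uniformly. Its $f$-th Fourier coefficient at $\mathrm a[1/f]$ gives
$$\sum_{n\ge1}\frac{\lambda(n+f)\overline{\lambda(n)}}{\sqrt{n(n+f)}}\sqrt{\sinh r}\;k(r)=\int\frac{\varrho_V(f)}{\sqrt f}[k,Y_V]\,dV,\tag{2.3}$$
where on the left $r$ is defined by $n=f\sinh^2(r/2)$.

**3.** We next estimate $Y_V$. For spherical $V$ put
$$\beta_V=\Big(\int_1^2|Y_V(r)|^2dr\Big)^{1/2}.$$
On any fixed compact subset of $\mathbb R_+$ we have
$$|Y_V|+\frac{|Y_V'|}{1+|\nu_V|}\ll\beta_V.\tag{3.1}$$
For $r\ge1$ we have
$$Y_V(r)=\sum_\pm c_\pm e^{\pm\nu_Vr}+O(\beta_Ve^{-2r}),\quad c_\pm\ll\beta_V\qquad(|\nu_V|\ge1),\tag{3.2}$$
$$Y_V(r)\ll\beta_V\,re^{7r/64}\qquad(|\nu_V|\le1).\tag{3.3}$$

To prove these, drop the subscript and suppose first that $|\nu|\ge1$, so that $\nu$ is imaginary. The functions $c_\pm(r)=\frac12(Y\pm Y'/\nu)e^{\mp\nu r}$ satisfy
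$$c_\pm'=\pm\frac{\omega Ye^{\mp\nu r}}{2\nu}.$$
Fix $r_1>0$. By Gronwall's inequality, $|c_+|+|c_-|$ is comparable on $[r_1,\infty)$ to its value $c$ at $r=1$, and
$$c_\pm(r)=c_\pm(\infty)+O(ce^{-2r}/|\nu|).$$
For large $|\nu|$ this gives $c\asymp\beta$. For bounded $\nu$ we have $|Y(1)|+|Y'(1)|\asymp\beta$ by compactness. This proves (3.1) and (3.2). The bound (3.3) follows from Gronwall's inequality applied to the Volterra equation with kernel $\nu^{-1}\sinh(\nu(r-r'))\omega(r')$.

Now let $V$ be in the discrete series. The differential equation has solutions asymptotic to $e^{\pm\nu_Vr}$. Suppose that $Y_V$ involved the growing one, and take $h\ge0$ with $h(1,1)>0$. Then (2.1) would make $W_{h,V}(y)$ asymptotic to a non-zero multiple of $y^{1/2-\nu_V}$ as $y\to0$, contrary to (1.2). So $Y_V$ is a multiple of a real solution tending to $0$.

Choose $r_0$ with $|\omega|<\frac14$ on $[r_0,\infty)$. There $|Y_V|^2$ is convex, hence decreasing, and $Y_V$ has constant argument. Apply (2.2) and (1.2) with a fixed non-zero $k\ge0$ supported in $[r_0,r_0+1]$. This gives
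$$\sup_{r\ge r_0+1}|Y_V(r)|\ll\|(\Phi_h)_V\|\qquad(V\text{ in the discrete series})\tag{3.4}$$
for one fixed $h$.

**4.** We now study the distribution of the $\lambda_V(p)$ under the weight $\beta_V^2$. Sharp mean values of such weights, without Hecke eigenvalues, go back to Good [9] and to Bernstein and Reznikov [1]. We use the product of a vector with a distant translate of itself, as Michel and Venkatesh do in [13].

Fix a real $W\in C_c^\infty(\mathbb R_+)$ which is a non-zero constant on $[\frac14,5]$, scaled so that $\varphi=\varphi_W$ has norm $1$. For real $\xi$ put
$$F_\xi(\mathrm g)=\varphi(\mathrm g)\overline{\varphi(\mathrm g\,\mathrm n[-\xi])}.$$
This is $\Phi_h$ with $h=W(y_1)W(y_2)e(\xi y_2)$. Let $1\le y\le2$, and substitute $z=y\sinh^2(r/2)$ in (2.1). We get
$$W_{h,V}(y)=\int B_y(z)e(\xi z)\,dz,\qquad B_y(z)=W(y+z)W(z)\frac{Y_V(r)}{\sqrt{\sinh r}}\frac{dr}{dz}.$$
For spherical $V$ we have $\|B_y\|_2\gg\beta_V$, while (3.1) gives $\|B_y'\|_2\ll(1+|\nu_V|)\beta_V$. By Plancherel's theorem, at least half the mass of the Fourier transform of $B_y$ lies in a range $|\xi|\ll1+|\nu_V|$. Integrating over $y$ and using (1.2), we find a constant $C$ such that
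$$\beta_V^2\ll\int_{|\xi|\le CK}\|(F_\xi)_V\|^2d\xi\qquad(|\nu_V|\le K,\ K\ge1).\tag{4.1}$$
In particular $\int^*_{|\nu_V|\le K}\beta_V^2\,dV\ll K$.

Let $(n,q)=1$, and let $\gamma$ run over the matrices $n^{-1/2}\left(\begin{smallmatrix}a&b\\&d\end{smallmatrix}\right)$ with $ad=n$ and $b \bmod d$. The function $\Up_\gamma(\mathrm g)=\varphi(\gamma\mathrm g)\overline{\varphi(\mathrm g)}$ is invariant under $\Gamma(qn)$. It is bounded, with each of its derivatives, uniformly in $\gamma$. We have
$$\langle\mathcal T_nF_\xi,F_\xi\rangle=\frac1{\sqrt n}\sum_\gamma\int_{\Gamma(qn)\backslash\mathrm G}\Up_\gamma(\mathrm g)\overline{\Up_\gamma(\mathrm g\,\mathrm n[-\xi])}\,d\mathrm g .$$
The spectral gap [12] gives decay of matrix coefficients uniformly over congruence quotients (see [13, §2.5]). The integral is therefore $|\int\Up_\gamma|^2+O((1+|\xi|)^{-1/2})$.

The primitive matrices of determinant $l$ form one double coset, consisting of $\iota(l)=l\prod_{p\mid l}(1+p^{-1})$ single cosets. The corresponding operator acts on $\varphi$ by the multiplicative function $\lambda^*(l)$, where
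$$\lambda^*(p)=\lambda(p),\qquad \lambda^*(p^j)=\lambda(p^j)-\chi(p)p^{-1}\lambda(p^{j-2})\quad(j\ge2).$$
The single cosets contribute equally to its inner product with $\varphi$. Hence $|\int\Up_\gamma|=\sqrt l\,|\lambda^*(l)|/\iota(l)$ for each such $\gamma$, and
$$\langle\mathcal T_nF_\xi,F_\xi\rangle=\varpi(n)+O\big(n(1+|\xi|)^{-1/2}\big),\qquad\varpi(n)=\frac1{\sqrt n}\sum_{d^2l=n}\frac{l\,|\lambda^*(l)|^2}{\iota(l)}.\tag{4.2}$$
The function $\varpi$ is multiplicative, and
$$\varpi(p)=\frac{a_p\sqrt p}{p+1},\qquad\varpi(p^j)\ll(j+1)^3p^{-9j/32}.\tag{4.3}$$

**5.** We shall need a form of (1.4) with no loss in the term $K^2$, namely
$$\int^*_{|\nu_V|\le K}\Big|\sum_{n\le N}z_n\varrho_V(n)\Big|^2dV\ll K^2\sum|z_n|^2\qquad(1\le N\le K^{6/5}).\tag{5.1}$$
Estimates of this type are well known, and we include a proof.

Apply Kuznetsov's formula [10, Chapter 16] with the weight $\exp(\nu_V^2/K^2)$, which is positive on the spherical spectrum. The term indexed by $(m,n)$ is $O(K^2\delta_{m,n})$ plus a constant multiple of
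$$\sum_{q\mid c}\frac{S(m,n;c)}cH\Big(\frac{4\pi\sqrt{mn}}c\Big).$$
By the Mehler–Sonine integral, the Bessel transform is
$$H(x)=\int_0^\infty\cos(x\cosh t)\phi(t)\,dt,\qquad \phi(t)=\int_{-\infty}^\infty\kappa\tanh(\pi\kappa)e^{-\kappa^2/K^2+2i\kappa t}d\kappa .$$
Fourier inversion gives $\int_0^\infty\phi=0$. Shift the $\kappa$-contour to $\operatorname{Im}\kappa=\frac25$ and integrate by parts twice. This gives $\phi(t)\ll t^{-2}e^{-4t/5}$, uniformly in $K\ge1$. Since
$$\cos(x\cosh t)-\cos x\ll\big(x(\cosh t-1)\big)^{3/5},$$
we obtain $H(x)\ll x^{3/5}$. By Weil's bound, the sum over $c$ is $O(N^{3/5+\varepsilon})$. The off-diagonal terms thus contribute $O(N^{8/5+\varepsilon}\sum|z_n|^2)$, and (5.1) follows.

**6.** Let $T$ be large and $K\ge T^{1/15}$. Let $w$ be a smooth function supported in $[-1,2]$, with $w(\log f/\log T)=0$ for $f>KT^{1/100}$. Put
$$D_V=\sum_{f\ge1}\frac{\varrho_V(f)}{\sqrt f}\,w\Big(\frac{\log f}{\log T}\Big).$$
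Our principal estimate is
$$\int^*_{|\nu_V|\le K}\beta_V|D_V|\,dV\ll K^{3/2}(\log T)^\theta,\tag{6.1}$$
where the implied constant is proportional to a fixed $C^j$-norm of $w$.

Cauchy's inequality with (4.1) and (5.1) would give the exponent $\frac12$ in place of $\theta$. We insert weights made of the truncated exponentials of Radziwiłł and Soundararajan [16]. Chatzakos, Cherubini, Lester and Risager [5] used such weights to the same end in the hyperbolic circle problem.

Attach a variable $x_p\in[-2,2]$ to every prime, and let $\mu$ be the product of the Sato–Tate measures. Let $U_n$ be the orthonormal polynomials defined by
$$U_1=1,\qquad U_p=x_p,\qquad U_mU_n=\sum_{d\mid(m,n)}U_{mn/d^2}.$$
Put $\delta=10^{-4}$, and let $p_0>q$ be a large constant. For $i\ge1$, let $\mathcal P_i$ be the set of primes $p>p_0$ with
$$T^{\delta2^{-i-1}}<p\le T^{\delta2^{-i}},$$
and let $\mathcal P$ be the union of these sets. With $\mathcal E_\ell(x)=\sum_{j\le\ell}x^j/j!$, define
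$$b_p=\frac{a_p-2}4,\quad S_i=\sum_{p\in\mathcal P_i}\frac{b_px_p}{\sqrt p},\quad P=\prod_i\mathcal E_{2i}(S_i),\quad Q=\prod_i\mathcal E_{2i}(-S_i).$$
Both $P$ and $Q$ are linear combinations of the $U_n$ with $n\le T^{4\delta}$. Since $|\mathcal E_\ell(x)|\le(1+|x|)^\ell$ and $|S_i|\le\#\mathcal P_i$, both are bounded by $T^{4\delta}$ on the support of $\mu$.

Write $P(V),Q(V)$ for their values at $x_p=\lambda_V(p)$. For even $\ell$, the derivative of $\mathcal E_\ell(x)\mathcal E_\ell(-x)$ is $x^\ell(\mathcal E_\ell(x)-\mathcal E_\ell(-x))/\ell!$, which has the sign of $x$. So this product is at least $1$ on the whole real line, and
$$P(V)Q(V)\ge1.\tag{6.2}$$

We compute two mean values of these weights. Suppose that $d_p(x_p)\ge0$ and that, for real $|z|\le6$,
$$\log\int e^{zb_px_p/\sqrt p}\,d_p\,d\mu=\frac{\frac12z^2b_p^2+zb_p\alpha_p+\alpha_p'}p+O\Big(\frac{1+a_p^2}{p^{5/4}}\Big),\tag{6.3}$$
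where $\alpha_p\ll1+a_p$ and $\alpha_p'\ll1$. By (1.1), the errors are summable over $p$, and the integral of $e^{zS_i}\prod_{p\in\mathcal P_i}d_p$ is $\asymp1$ uniformly in $i$. The inequality $|\mathcal E_\ell(x)-e^x|\le2^{-\ell-1}e^{3|x|}$ implies
$$\mathcal E_\ell(x)^2\le e^{2x}+2^{1-\ell}(e^{6x}+e^{-6x}).$$
Truncation therefore costs at most a factor $1+O(4^{-i})$ in the $i$-th block. The blocks are independent, so
$$\int\prod_i\mathcal E_{2i}(\pm S_i)^2\prod_{p\in\mathcal P}d_p\,d\mu\ll\exp\sum_{p\in\mathcal P}\frac{2b_p^2\pm2b_p\alpha_p+\alpha_p'}p.\tag{6.4}$$

First take $d_p=\sum_j\varpi(p^j)U_{p^j}$. By (4.3), $d_p=1+O(p^{-1/4})$, and this is positive for $p>p_0$. Its moments of orders $0,1,2$ are
$$1,\qquad\varpi(p),\qquad1+O(p^{-1/4}).$$
Since $b_p/\sqrt p\ll p^{-1/4}$, Taylor expansion gives (6.3) with $\alpha_p=a_p$ and $\alpha_p'=0$.

Write $Q^2=\sum_{n\le T^{8\delta}}\gamma_nU_n$, so that $|\gamma_n|\le T^{8\delta}$. We use Parseval's identity, discard the non-negative contribution of the constant function, and apply (4.2):
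$$\int\|(F_\xi)_V\|^2Q(V)^2dV\le\sum_n\gamma_n\langle\mathcal T_nF_\xi,F_\xi\rangle=\int Q^2\prod_{p\in\mathcal P}d_p\,d\mu+O\Big(\frac{T^{24\delta}}{\sqrt{1+|\xi|}}\Big).$$
By (4.1) and (6.4), it follows that
$$\int^*_{|\nu_V|\le K}\beta_V^2Q(V)^2dV\ll K\exp\sum_{p\in\mathcal P}\frac{2b_p^2-2a_pb_p}p.\tag{6.5}$$
The error $O(K^{1/2}T^{24\delta})$ is absorbed, since the exponential is at least a fixed negative power of $\log T$.

Next let $s=(1+i\tau)/\log T$ with $\tau$ real, and put $Z_s=\sum_fU_ff^{-1/2-s}\in L^2(\mu)$. Take
$$d_p=\Big|\sum_jU_{p^j}z_p^j\Big|^2,\qquad z_p=p^{-1/2-s}.$$
Its moments of orders $0,1,2$ are
$$\frac1{1-|z_p|^2},\qquad\frac{2\operatorname{Re}z_p}{1-|z_p|^2},\qquad1+O(p^{-1/2}).$$
So (6.3) holds with $\alpha_p=2\operatorname{Re}p^{-s}$ and $\alpha_p'=|p^{-s}|^2$. Each prime outside $\mathcal P$ contributes the factor $(1-|z_p|^2)^{-1}$ to $\|PZ_s\|^2$. Hence
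$$\|PZ_s\|^2\ll\zeta\Big(1+\frac2{\log T}\Big)\exp\sum_{p\in\mathcal P}\frac{2b_p^2+4b_p\operatorname{Re}p^{-s}}p.$$
We have $|p^{-s}-1|\le\min(2,|s|\log p)$. By (1.1), replacing $p^{-s}$ by $1$ changes the sum by $O(\log(2+|\tau|))$.

Write $w(a)=\int\hat w(\tau)e^{-(1+i\tau)a}d\tau$, where $\hat w$ decays rapidly. By (1.3), we have $P(V)D_V=\sum z_n\varrho_V(n)$, with coefficients determined by
$$\sum z_nU_n=\int\hat w(\tau)PZ_s\,d\tau .$$
They vanish unless $n\le KT^{1/100+4\delta}\le K^{6/5}$. Now (5.1) and Minkowski's inequality give
$$\int^*_{|\nu_V|\le K}|D_V|^2P(V)^2dV\ll K^2(\log T)\exp\sum_{p\in\mathcal P}\frac{2b_p^2+4b_p}p.\tag{6.6}$$

The sums over primes in (6.5) and (6.6) add up to
$$-\frac14\sum_{p\in\mathcal P}\frac{(a_p-2)^2}p=-\frac{m_A}4\log\log T+O(1).$$
Thus (6.2) and Cauchy's inequality prove (6.1).

**7.** We turn to the mean square. Let $T^{3/5}\le\Delta\le T$. Let $g$ be a real smooth function supported in $[T/2,2T]$, with
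$$g^{(j)}(t)\ll_j(\Delta+|t-T|)^{-j}\qquad(j\ge0).\tag{7.1}$$
A dyadic partition in $\Delta+|t-T|$ shows that, for $u>0$ and all $j,B\ge0$,
$$\Big(u\frac d{du}\Big)^j\int g(t)e^{-i(t-T)u}dt\ll_{j,B}\frac{(1+\Delta u)^{-B}}u.\tag{7.2}$$

Put $\eta=\frac1{200}$. Fix a real even $\psi\in C_c^\infty(-\eta,\eta)$ of integral $1$, and set
$$\Psi(s)=\int\psi(a)T^{as}da,\qquad v(a)=\int_a^\infty\psi .$$
Let $\Lambda$ be the completed $L$-function and $\bar\Lambda(s)=\overline{\Lambda(\bar s)}$. By the functional equation, $\Lambda(\frac12+it+s)\bar\Lambda(\frac12-it+s)$ is even in $s$. Its value at $s=0$ is therefore twice its integral against $\Psi(s)\,ds/(2\pi is)$ along $\operatorname{Re}s=1/\log T$.

Divide by the gamma and conductor factors at $s=0$. The range $|s|>T^{1/10}$ is negligible. On the rest of the line, the quotient of these factors is
$$(qt^2/4\pi^2)^s\big(1+O((1+|s|)^2/T)\big).$$
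After integration against $g$, the error contributes $O(T^\varepsilon)$. This follows from the standard bound $\int_0^{3T}|L(\sigma+it)|^2dt\ll T^{1+\varepsilon}$ for $\sigma\ge\frac12$.

Moving the contour to the right and expanding, we obtain
$$\int|L(\tfrac12+it)|^2g(t)dt=2\sum_{m,n}\frac{\lambda(m)\overline{\lambda(n)}}{\sqrt{mn}}\int g(t)\,v\Big(\frac{\log(4\pi^2mn/qt^2)}{\log T}\Big)\Big(\frac mn\Big)^{-it}dt+O(T^\varepsilon).$$
For each $t$, the terms with $m=n$ give
$$\frac1{\pi i}\int_{(1)}R(1+2s)\Big(\frac{qt^2}{4\pi^2}\Big)^s\Psi(s)\frac{ds}s=M(t)+O(T^{-2/5+\eta/5}),$$
on shifting to $\operatorname{Re}s=-\frac15$. Let $J$ be the part of the double sum with $m>n$. Then
$$\int\big(|L(\tfrac12+it)|^2-M(t)\big)g(t)\,dt=4\operatorname{Re}J+O(T^{5/8}).\tag{7.3}$$

**8.** In $J$ write $m=n+f$ and $n=f\sinh^2(r/2)$. Then
$$2\sqrt{mn}=f\sinh r,\qquad\log\frac mn=u(r)=2\log\coth\frac r2 .$$
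For $r\ge1$ we have $u\asymp u''\asymp e^{-r}$ and $u^{(j)}\ll_je^{-r}$.

By (7.2), the range $e^r\ll T^{1/2}$ is negligible. Split the rest smoothly into pieces $J_X$ supported in $|r-\log X|\le1$, where $\log X$ is an integer. The support of $v$ forces $fX\ll T^{1+\eta/2}$. So we may assume
$$T^{1/2}\le X\ll T^{1+\eta/2}.$$
We may also insert a smooth cutoff in $\log f/\log T$ which equals $1$ for $1\le f\le T^{1+\eta}/X$ and vanishes for $f\ge T^{1+2\eta}/X$.

The argument of $v$ now lies in $[-3,3]$. Replace $v$ by a compactly supported function agreeing with it there, and apply Fourier inversion. This introduces a factor
$$\big(\pi^2f^2\sinh^2r/qt^2\big)^{i\tau/\log T},$$
integrated against a fixed rapidly decaying function of $\tau$. All bounds below depend polynomially on $\tau$, so we may treat $\tau$ as fixed.

By (2.3) and (7.2), it remains to estimate
$$\int D_V[k,Y_V]\,dV,\qquad k(r)=\mathcal N\,b(r)e^{-iTu(r)},\qquad\mathcal N=\frac{X^{1/2}}{1+\Delta/X}.\tag{8.1}$$
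Here $b$ is supported in $|r-\log X|\le1$ and has bounded derivatives. The sum $D_V$ is as in Section 6, and its length is at most $N=T^{1+2\eta}/X$.

For the discrete series, use (3.4), (1.4) and the finiteness of $\sum|\nu_V|^4\|(\Phi_h)_V\|^2$. Their contribution to (8.1) is
$$\ll(XN)^{1/2}T^\varepsilon=T^{1/2+\eta+\varepsilon}.$$
For spherical $V$ with $|\nu_V|\le1$, use (3.3), (4.1) and (1.4). Their contribution is
$$\ll X^{1/2+7/64}N^{1/2}T^\varepsilon\ll T^{0.62}.$$

For the remaining spherical $V$, put $K=\max(T/X,T^{1/15})$. We claim that
$$[k,Y_V]\ll\beta_V\,\mathcal N\min\Big(1,\sqrt{X/T}\Big)\Big(1+\frac{|\nu_V|}K\Big)^{-4}.\tag{8.2}$$
Insert (3.2). The phases $-Tu(r)\pm|\nu_V|r$ have second derivative of size $T/X$. So the second derivative test gives (8.2) without its last factor; the error $O(\beta_VX^{-2})$ in (3.2) is harmless. To obtain the last factor, note that
$$[k,Y_V]=\nu_V^{-4}[\mathcal D^2k,Y_V],$$
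and that $K^{-4}\mathcal D^2k$ has the same form as $k$.

Since $N\le KT^{1/100}$, we may apply (6.1) with each of $K,2K,4K,\dots$. These $V$ therefore contribute
$$\ll\mathcal N\min\Big(1,\sqrt{X/T}\Big)K^{3/2}(\log T)^\theta$$
to (8.1). If $K=T^{1/15}$, this is $O(T^{0.62})$. Otherwise it is
$$\ll TX^{-1/2}(1+\Delta/X)^{-1}(\log T)^\theta .$$
Summing over $X$, we conclude that
$$J\ll T\Delta^{-1/2}(\log T)^\theta+T^{5/8}.\tag{8.3}$$

**9.** It remains to remove the weight. Let $T^{3/5}\le\Delta\le T/10$. On $t\ge0$, enclose the indicator function of $[0,T]$ between two smooth functions which fall from $1$ to $0$ on $[T-\Delta,T]$ and on $[T,T+\Delta]$ respectively.

Split each of them by a smooth dyadic partition. The top piece satisfies (7.1). Each lower piece satisfies (7.1) with both $T$ and $\Delta$ replaced by $2^{-i}T$. The range $t\ll T^{1/2}$ contributes $O(T^{1/2+\varepsilon})$. By positivity of $|L|^2$, together with (7.3) and (8.3),
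$$E(T)\ll\Delta\log T+T\Delta^{-1/2}(\log T)^\theta+T^{5/8}.$$
The choice $\Delta=T^{2/3}(\log T)^{2(\theta-1)/3}$ completes the proof of the following result.

**Theorem.** *Let $A$ be a primitive cusp form, holomorphic or Maass, of any level and character, and let $T\ge2$. If $T^{3/5}\le\Delta\le T$ and $g$ is as in Section 7, then*
$$\int|L(\tfrac12+it)|^2g(t)\,dt=\int M(t)g(t)\,dt+O\Big(T\Delta^{-1/2}(\log T)^{1/2-m_A/8}+T^{5/8}\Big).$$
*Moreover,*
$$\int_0^T|L(\tfrac12+it)|^2dt=2c_{-1}T\log\frac{\sqrt q\,T}{2\pi e}+2c_0T+O\Big(T^{2/3}(\log T)^{2/3-m_A/12}\Big).$$
*In particular,*
$$E(T)\ll T^{2/3}(\log T)^{1/2}$$
*for every $A$, and $E(T)\ll T^{2/3}(\log T)^{5/12}$ if $A$ is dihedral.*

It follows that the mean square over $[T,T+H]$ is asymptotic to $2c_{-1}H\log T$ whenever $H\le T$ and $HT^{-2/3}(\log T)^{1/2}\to\infty$. Neither the Ramanujan conjecture nor Selberg's eigenvalue conjecture has been assumed.

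Motohashi's theorem [15] establishes a spectral decomposition of the weighted mean square at level one, and leaves its transform undetermined. Blomer, Jana and Nelson [3] determined the transform for forms of trivial central character whose local components are all principal series. The theorem above estimates the spectral side without such conditions.

The best earlier bounds for $E(T)$ known to us are $(T\log T)^{2/3}$, proved by Good [9] for holomorphic forms, and $T^{2/3+\varepsilon}$, proved by Jutila [11] for Maass forms of level one. Taking $P=Q=1$ in Section 6 recovers Good's exponent. For the fourth moment of the Riemann zeta-function, the power of the logarithm has recently been studied in [7]. The closest work in method is [5].

We have not been able to prove $E(T)\ll T^{2/3-c}$ for any $c>0$. At level one, the triple product formula relates the left side of (6.1) to the mean of
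$$L(\tfrac12,V)^{3/2}L(\tfrac12,\mathrm{sym}^2A\times V)^{1/2}.$$
Random matrix heuristics predict the order $(\log K)^{1/4}$ for that mean, in agreement with (6.1). We therefore expect that further progress by this route will require cancellation between different $V$.
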